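\documentclass[11pt]{article}
\usepackage{amssymb,amsthm,amsmath,fullpage,hyperref}
\usepackage{enumitem}

\DeclareMathOperator{\Sav}{Sav}
\newcommand\A{\mathcal A}
\renewcommand\S{\mathcal S}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{example}[theorem]{Example}

\title{A short enumeration of the permutations that strongly avoid 132}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Archer and Graves found the generating function for the permutations $\pi$ such that $\pi$ and $\pi^2$ both avoid 132. We give a short, self-contained proof of their formula. We also deduce that there are fewer than $2^n$ such permutations of size $n$ for every $n\geq1$.
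\end{abstract}

\section{Introduction}

B\'ona and Smith \cite{BS} call a permutation \emph{strongly $\tau$-avoiding} when neither it nor its square contains the pattern $\tau$. They solved the counting problem for $\tau=312$. For $\tau=132$, they observed that the 132-avoiding involutions force a growth rate of at least 2, and they asked the following.

\begin{question}[{\cite[Section 5]{BS}}]\label{ques}
Let $a_n$ count the strongly 132-avoiding permutations of size $n$. Does $a_n^{1/n}$ tend to $2$? Does $a_n\leq 2^n$ hold for every $n$?
\end{question}

Burcroff and Defant \cite{BD} went on to study higher powers. The 132-avoiding permutations of order three, all of which avoid 132 strongly, were counted by Archer and Graves \cite{AG22} when there are no fixed points and by Archer and Laudone \cite{AL} in general. Building on \cite{AG22}, Archer and Graves recently obtained the full enumeration.

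\begin{theorem}[{\cite[Theorem 1.1]{AG26}}]\label{thm:main}
With $c(x)=\sum_{n\geq0}c_nx^n$ the Catalan generating function, the series $\Sav_{132}(x)=\sum_{n\geq0}a_nx^n$ is
\[
\Sav_{132}(x)=\frac{c\bigl(x^3c(x^3)\bigr)}{2-(1+x)c\bigl(x^3c(x^3)\bigr)}
\Bigg(\frac{1-x}{1-x-x^2c(x^2)}+\frac{2x(1+2x)\bigl(c(x^3)-1\bigr)}{1-x^2}\Bigg).
\]
\end{theorem}

We prove this theorem using no result on pattern avoidance other than the Catalan count of 132-avoiding permutations. Like \cite{AG26}, we sort permutations by the length $k$ of the cycle through $n$. The treatment of $k\leq2$, the idea of deleting three blocks when $k=3$, and the shapes that occur when $k\geq4$ also come from \cite{AG26}. The simplification is in the two hard cases.

For $k=3$ (Section~\ref{sec:small}), the proof in \cite{AG26} relies on the enumeration in \cite{AG22}, which passes through Dyck and Motzkin words. We instead count the places where the deleted blocks can be put back. This gives a Catalan generating tree, in the sense of West \cite{W}, and makes \cite{AG22} unnecessary.

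For $k\geq4$ (Section~\ref{sec:large}), a few lines determine $\pi^2(n)$, and this one value shows that $\pi$ is a particular conjugate of a rotation. This replaces the case analysis in \cite[Section 3]{AG26}, together with the computations of squares and cycle lengths made there.

It is shown in \cite{AG26} that the growth rate is 2 and that $a_n<2^n$ for large $n$. In Section~\ref{sec:growth} we note that an induction gives the inequality for all $n\geq1$.

\subsection{Definitions and notation}

Let $\S_n(132)$ be the set of 132-avoiding permutations in $\S_n$, so that $|\S_n(132)|=c_n$. Let $\A_n$ be the set of strongly 132-avoiding ones, and let $\A=\bigcup_{n\geq0}\A_n$, which includes the empty permutation. Both $\S_n(132)$ and $\A_n$ are closed under inversion. We write $\A_{n,k}$ for the set of members of $\A_n$ in which $n$ lies in a $k$-cycle, and we put
\[
a(x)=\Sav_{132}(x),\qquad f_k(x)=\sum_{n\geq1}|\A_{n,k}|x^n,\qquad f_{\geq4}(x)=\sum_{k\geq4}f_k(x).
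\]

For a permutation of size $n$, the sets of the $j$ lowest and the $j$ highest elements of its domain are
\[
L_j=[1,j]\qquad\text{and}\qquad H_j=[n-j+1,n].
\]
The \emph{pattern of $\pi$ on} a set $I$ is the permutation obtained from $\pi|_I$ by renumbering $I$ and $\pi(I)$ in increasing order. The identity of size $j$ is $\iota_j$. In the direct sum $\sigma\oplus\tau$ a copy of $\sigma$ is followed by a copy of $\tau$ above it, and in the skew sum $\sigma\ominus\tau$ by a copy of $\tau$ below it. If $\sigma$ and $\tau$ avoid 132, then so do $\sigma\oplus\iota_j$ and $\sigma\ominus\tau$. A nonempty 132-avoiding permutation is \emph{capped} if it ends with its largest entry. Capped permutations have generating function $xc(x)$.

We will use three standard facts.

\begin{lemma}\label{lem:basic}
Let $\sigma\in\S_n(132)$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The entries that follow a given entry and exceed it are in increasing order.
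\item If $\sigma(j)=\max\sigma(L_j)$, then $\sigma(L_j)=[\sigma(j)-j+1,\sigma(j)]$.
\item If $\sigma(i)=n$ and $\sigma(n)=j$, then $\sigma(L_i)=H_i$ and $\sigma(H_j)=L_j$. If also $i\neq n$, then $i+j\leq n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) restates the definition. In (ii), a value between $\min\sigma(L_j)$ and $\sigma(j)$ that came after position $j$ would form a 132 with those two entries. For (iii), apply (ii) to $\sigma$ and to $\sigma^{-1}$. If $i\neq n$, then $j=\sigma(n)\notin H_i$, so $j\leq n-i$.
\end{proof}

\section{$\A_{n,k}$ for $k\leq3$}\label{sec:small}

\subsection{$\A_{n,1}$ and $\A_{n,2}$}

The next proposition is from \cite[Section 2.1]{AG26}. We prove it with the usual decomposition of 132-avoiding involutions (see \cite{SS,GM}).

\begin{proposition}\label{prop:12}
We have $f_1(x)=xa(x)$ and
\[
1+f_2(x)=\frac{1-x}{1-x-x^2c(x^2)}.
\]
\end{proposition}

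\begin{proof}
The members of $\A_{n,1}$ are the permutations $\sigma\oplus\iota_1$ with $\sigma\in\A_{n-1}$, which gives $f_1$.

Now let $\pi\in\A_{n,2}$ exchange $q$ and $n$. By Lemma~\ref{lem:basic}(iii), $\pi$ exchanges the disjoint sets $L_q$ and $H_q$, so $\pi^2$ preserves $L_q$. By Lemma~\ref{lem:basic}(i), $\pi^2$ is increasing on $[q+1,n]$, and hence is the identity there. It is then also the identity on $\pi(H_q)=L_q$. Thus $\pi$ is an involution, and $\pi=\alpha\ominus\beta\ominus\alpha^{-1}$ with $\alpha$ capped and $\beta$ a possibly empty 132-avoiding involution. Conversely, every such skew sum is a 132-avoiding involution that moves $n$.

The generating function $I(x)$ of 132-avoiding involutions therefore satisfies $f_2=x^2c(x^2)I$ and $I=1+xI+f_2$. Solving these equations gives the formula.
\end{proof}

\subsection{$\A_{n,3}$}

We begin with a lemma that applies to every $k\geq3$. For $\pi\in\A_{n,k}$, name the elements near $n$ in its cycle by
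\[
p\mapsto q\mapsto n\mapsto u\mapsto v,\qquad\text{and put}\quad r=n-q.
\]
Then $u\neq q$, and we call $\pi$ \emph{forward} if $u<q$. Inversion exchanges $u$ and $q$, so exactly half of the members of $\A_{n,k}$ are forward.

Applying Lemma~\ref{lem:basic}(iii) to $\pi$ and to $\pi^2$ gives
\begin{gather}
\pi(L_q)=[r+1,n],\qquad \pi(H_r)=L_r,\qquad \pi(H_u)=L_u,\qquad u\leq r,\label{eq:one}\\
\pi^2(L_p)=H_p,\qquad \pi^2(H_v)=L_v,\qquad p+v\leq n.\label{eq:two}
\end{gather}

\begin{lemma}\label{lem:forward}
Let $k\geq3$ and let $\pi\in\A_{n,k}$ be forward. Then
\begin{enumerate}[label=\textup{(\alph*)}]
\item $r<q$, and $\pi^2$ maps $H_r$ increasingly onto $\pi(L_r)\subseteq[r+1,n]$;
\item $\pi^{-1}(i)=i-r$ for all $i\in H_p\cup H_u$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:one}, $\pi$ sends each element of $L_q$ to a value greater than $r$. Since $u<q$, we get $v=\pi(u)>r$. Then $p\leq n-v<q$, so $q=\pi(p)>r$. Hence $\pi^2(H_r)=\pi(L_r)\subseteq[r+1,n]$. The entry 1 of $\pi^2$ therefore precedes the last $r$ entries, and these increase by Lemma~\ref{lem:basic}(i). This proves (a).

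For (b), let $(\sigma,j)$ be either $(\pi,p)$ or $(\pi^{-2},u)$. In both cases $\sigma$ avoids 132, we have $j<q$, and \eqref{eq:one} and \eqref{eq:two} give
\[
\sigma(j)=q,\qquad \sigma(L_j)=\pi^{-1}(H_j)\subseteq\pi^{-1}(H_q)=L_q.
\]
By Lemma~\ref{lem:basic}(ii), $\pi^{-1}(H_j)=[q-j+1,q]$. This interval does not contain 1, so the values in $H_j$ follow and exceed $\pi(1)$. By Lemma~\ref{lem:basic}(i) they appear in increasing order, which proves (b).
\end{proof}

Let $\A^+$ be the set of all forward permutations with $k=3$. We build its members by wrapping 3-cycles around a smaller permutation. Take $\sigma\in\S_m$, an integer $e\in[0,m]$, and a capped permutation $\alpha$ of size $h$. Put $n=m+3h$, and cut $[1,n]$ into consecutive intervals
\[
A<X<B<Y<C\qquad\text{of sizes}\qquad h,\ \ m-e,\ \ h,\ \ e,\ \ h.
\]
Define $W_{e,\alpha}(\sigma)\in\S_n$ to map $X\cup Y$ onto itself with pattern $\sigma$, and to map
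\[
A\xrightarrow{\ \alpha^{-1}\ }B\xrightarrow{\ \iota_h\ }C\xrightarrow{\ \alpha\ }A
\]
with the patterns shown. It has $(h,\max B,n)$ as a cycle. Its cube is the identity on $A\cup B\cup C$, so
\begin{equation}\label{eq:W}
W_{e,\alpha}(\sigma)^{-2}=W_{e,\alpha}(\sigma^{-2}).
\end{equation}

\begin{lemma}\label{lem:unwrap}
Each $\pi\in\A^+$ equals $W_{e,\alpha}(\sigma)$ for a unique triple $(\sigma,e,\alpha)$, and $\sigma\in\A$.
\end{lemma}

\begin{proof}
Here $p=u$. We are forced to take $h=u$, and so $A=L_h$, $B=[q-h+1,q]$ and $C=H_h$. By Lemma~\ref{lem:forward}(b), $\pi$ maps $B$ increasingly onto $C$. By \eqref{eq:one} and \eqref{eq:two}, $\pi(C)=A$ and $\pi(A)=\pi^{-1}(C)=B$. Since $h\leq r$ and $B\subseteq\pi(L_r)\subseteq[r+1,n]$, we have $A<B<C$.

The pattern $\alpha$ of $\pi$ on $C$ is capped because $\pi(n)=h$. The pattern on $A$ is $\alpha^{-1}$ because $\pi^2$ is increasing on $C\subseteq H_r$. The remaining elements are permuted among themselves with some pattern $\sigma$. Finally, $\sigma$ and $\sigma^2$ are contained in $\pi$ and $\pi^2$, so $\sigma\in\A$.
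\end{proof}

To see which triples occur, consider the following condition on $\sigma\in\S_m$ and $e$:
\begin{equation}\label{eq:star}
2e\leq m,\qquad \sigma(H_e)=L_e,\qquad \sigma^{-1}\text{ is increasing on }H_e.\tag{$*$}
\end{equation}
We call $e$ a \emph{site} of $\sigma$ if \eqref{eq:star} holds and $\sigma^3$ fixes each element of $H_e$. Note that 0 is always a site.

\begin{lemma}\label{lem:wrap}
Let $\sigma\in\A_m$. Then $W_{e,\alpha}(\sigma)\in\A^+$ if and only if $e$ is a site of $\sigma$.
\end{lemma}

\begin{proof}
We first show that for any $\tau\in\S_m(132)$, the permutation $\pi=W_{e,\alpha}(\tau)$ avoids 132 if and only if $\tau$ satisfies \eqref{eq:star}.

Suppose $\pi$ avoids 132. The entry $n$ is in position $\max B$, so the positions in $Y\cup C$ hold the smallest values. Thus $\tau(H_e)=L_e$. The values in $Y\cup C$ follow and exceed $\pi(1)$, so they appear in increasing order. Hence $\tau^{-1}$ is increasing on $H_e$, and the values in $Y$ occupy positions in $X$, which gives $2e\leq m$.

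Conversely, assume \eqref{eq:star}, and write $\tau=\tau'\ominus\tau''$ with $\tau''$ of size $e$. The entries of $\pi$ after the first $h$ have pattern $(\tau'\oplus\iota_h)\ominus\tau''\ominus\alpha$, which avoids 132. The first $h$ entries avoid 132 and fill the interval $B$. An occurrence of 132 must therefore consist of one value in $B$ and two decreasing values in $Y\cup C$. But by \eqref{eq:star} the values in $Y$ occupy positions in $X$ in increasing order, and they are followed by the values in $C$ in increasing order. So there is no occurrence.

By \eqref{eq:W}, it follows that $W_{e,\alpha}(\sigma)\in\A$ exactly when both $\sigma$ and $\sigma^{-2}$ satisfy \eqref{eq:star}. Assume that $\sigma$ does. The condition for $\sigma^{-2}$ then says that $\sigma^3(H_e)=H_e$ and that $\sigma^2=\sigma^{-1}\sigma^3$ is increasing on $H_e$. As $\sigma^{-1}$ is increasing on $H_e$, this holds if and only if $\sigma^3$ is the identity on $H_e$.
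\end{proof}

\begin{lemma}\label{lem:sites}
Let $\sigma\in\A_m$ have sites $0=e_0<e_1<\cdots$. If $\sigma\notin\A^+$, then $0$ is its only site. In all cases, the sites of $W_{e_i,\alpha}(\sigma)$ are $0,\ h+e_0,\ \ldots,\ h+e_i$.
\end{lemma}

\begin{proof}
If $e>0$ is a site, then $\sigma^3(m)=m$ and $\sigma(m)\leq e\leq m-e$. Only elements of $H_e$ are sent into $L_e$, so $\sigma^{-1}(m)=\sigma(\sigma(m))>e\geq\sigma(m)$. Hence $\sigma\in\A^+$.

Now let $e=e_i$ and $\pi=W_{e,\alpha}(\sigma)$, and let $d$ be a positive site of $\pi$. Then $d\geq h$ because $\pi(n)=h$, and $d\leq h+e$ because $H_d$ cannot contain $\pi^{-1}(n)$. So write $d=h+e'$ with $0\leq e'\leq e$.

For any $d$ of this form, we have $2d\leq n$, and on $H_d\subseteq Y\cup C$ the map $\pi^{-1}$ is increasing and $\pi^3$ is the identity. Thus $d$ is a site if and only if $\pi(H_d)=L_d$, that is, $\sigma(H_{e'})=L_{e'}$. This says exactly that $e'$ is a site of $\sigma$, since $e'$ inherits the other requirements from $e$.
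\end{proof}

\begin{example}
The sites of $231$ are 0 and 1. Wrapping it with $\alpha=1$ gives $534261$, with sites $0,1$, and $435621$, with sites $0,1,2$.
\end{example}

\begin{theorem}\label{thm:3}
With $y=x^3c(x^3)$, we have $f_3(x)=\bigl(2-2/c(y)\bigr)a(x)$.
\end{theorem}

\begin{proof}
By Lemmas~\ref{lem:unwrap} and~\ref{lem:wrap}, each member of $\A$ is obtained in exactly one way from a member of $\A\setminus\A^+$ by wrapping $j\geq0$ times, each time at a site. Each wrap uses an arbitrary capped permutation and adds three times its size, so it contributes a factor $y$.

Suppose the $t$th wrap uses the site of index $i_t$. By Lemma~\ref{lem:sites}, the possible sequences $(i_1,\ldots,i_j)$ are those with $i_1=0$ and $0\leq i_{t+1}\leq i_t+1$. These are the lists of starting heights of the up steps in Dyck paths of semilength $j$, so there are $c_j$ of them. As $\A^+$ has generating function $f_3/2$, we obtain $a=c(y)(a-f_3/2)$.
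\end{proof}

\section{$\A_{n,k}$ with $k\geq4$}\label{sec:large}

We keep the notation $p,q,u,v,r$ of the previous section.

\begin{lemma}\label{lem:v}
If $k\geq4$ and $\pi\in\A_{n,k}$ is forward, then $v=2r$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:forward}(a), $v=\pi^2(n)$ is the largest element of $\pi(L_r)$, a set of $r$ values greater than $r$. So $v\geq2r$. For the reverse inequality, note that $v\neq q$ because $k\neq3$.

If $v<q$, then $\pi(p)=q\notin\pi(L_r)$, so $p>r$. This says that $q\in H_p$. Lemma~\ref{lem:forward}(b) gives $p=q-r$, and so $v\leq n-p=2r$.

If $v>q$, then $v\in H_r$, so $\pi^2(u)=\pi(v)\leq r<v$. By \eqref{eq:two} we have $u\in H_v$, or equivalently $v\in H_u$. Lemma~\ref{lem:forward}(b) gives $u=v-r$, and so $v=u+r\leq2r$.
\end{proof}

Let $\rho\in\S_n$ be the rotation $i\mapsto i+1\pmod n$. For $\alpha\in\S_m$ put $\gamma=\alpha\oplus\iota_{n-m}$. If $m\leq\min\{s,n-s\}$, then evaluating on $[1,m]$, $[m+1,n-s]$ and $[n-s+1,n]$ shows that
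\begin{equation}\label{eq:rot}
\gamma\rho^s\gamma^{-1}=(\alpha^{-1}\oplus\iota_{n-s-m})\ominus(\alpha\oplus\iota_{s-m}).
\end{equation}
This permutation avoids 132 whenever $\alpha$ does. The next proposition shows that the two families of \cite[Propositions 3.3 and 3.4]{AG26} are both of this form.

\begin{proposition}\label{prop:rot}
The forward members of $\bigcup_{k\geq4}\A_{n,k}$ are the permutations $\gamma\rho^r\gamma^{-1}$ with
\[
0<r<n/2,\qquad r\neq n/3,\qquad m=\min\{r,n-2r\},\qquad \alpha\in\S_m(132),
\]
and different pairs $(r,\alpha)$ give different permutations.
\end{proposition}

\begin{proof}
Let $\pi$ be forward with $k\geq4$. Since $r<q$ and $2r=v\neq q$, we have $r<n/2$ and $r\neq n/3$. The set $\pi(L_r)\subseteq[r+1,n]$ has maximum $v=2r$, so $\pi(L_r)=[r+1,2r]$. Then \eqref{eq:two} and \eqref{eq:one} give
\[
\pi(L_{n-2r})=\pi^{-1}([2r+1,n])=L_q\setminus L_r=[r+1,r+(n-2r)].
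\]
Whichever value $m$ takes, we conclude that $\pi(L_m)=[r+1,r+m]$. The entries in positions $m+1,\ldots,q$ exceed $\pi(1)$, so they increase. Hence
\[
\pi=(\alpha^{-1}\oplus\iota_{q-m})\ominus\tau
\]
for some $\alpha\in\S_m(132)$ and $\tau\in\S_r$. Because $\pi^2$ is increasing on $H_r$, the pattern $\tau$ is inverse to the pattern of $\pi$ on $L_r$. So $\tau=\alpha\oplus\iota_{r-m}$, and $\pi=\gamma\rho^r\gamma^{-1}$ by \eqref{eq:rot}.

Conversely, take $r$ and $\alpha$ as in the statement. Formula \eqref{eq:rot} applies with both $s=r$ and $s=2r$, so $\pi=\gamma\rho^r\gamma^{-1}$ and its square $\gamma\rho^{2r}\gamma^{-1}$ avoid 132. Like those of $\rho^r$, all cycles of $\pi$ have length $n/\gcd(n,r)$, which is at least 4 by the conditions on $r$. Finally, $\pi(n)\leq r<n-r=\pi^{-1}(n)$. So $\pi$ is forward and determines $r$, and then \eqref{eq:rot} determines $\alpha$.
\end{proof}

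\begin{theorem}\label{thm:4}
We have
\[
f_{\geq4}(x)=2\bigl(c(x^3)-1\bigr)\left(\frac{x}{1-x}+\frac{x^2}{1-x^2}\right)=\frac{2x(1+2x)\bigl(c(x^3)-1\bigr)}{1-x^2}.
\]
\end{theorem}

\begin{proof}
In Proposition~\ref{prop:rot}, the pairs $(n,r)$ with $r<n/3$ are $(3m+j,m)$, and those with $r>n/3$ are $(3m+2j,m+j)$. In both cases $m$ and $j$ range over the positive integers, and there are $c_m$ choices of $\alpha$. The factor 2 accounts for inverses.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We have $a=1+f_1+f_2+f_3+f_{\geq4}$. Substituting $f_1=xa$ and the formula of Theorem~\ref{thm:3} gives
\begin{equation}\label{eq:final}
\left(\frac{2}{c(y)}-1-x\right)a(x)=\bigl(1+f_2(x)\bigr)+f_{\geq4}(x).
\end{equation}
Proposition~\ref{prop:12} and Theorem~\ref{thm:4} evaluate the two terms on the right, and the theorem follows.
\end{proof}

\section{Growth of the coefficients of $\Sav_{132}(x)$}\label{sec:growth}

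We finish by answering both parts of Question~\ref{ques}. Here we use the result of Simion and Schmidt \cite{SS} that there are $b_n=\binom{n}{\lfloor n/2\rfloor}$ involutions in $\S_n(132)$.

\begin{corollary}
For every $n\geq1$ we have $b_n\leq a_n<2^n$. In particular, $a_n^{1/n}\to2$.
\end{corollary}

\begin{proof}
The involutions give the lower bound. For $1\leq n\leq15$, expanding the series in Theorem~\ref{thm:main} gives
\[
1,\ 2,\ 5,\ 12,\ 24,\ 50,\ 101,\ 202,\ 398,\ 806,\ 1568,\ 3148,\ 6198,\ 12306,\ 24223,
\]
in agreement with \cite{BS}, and each term is less than $2^n$. Let $n\geq16$, and assume that $a_j\leq2^j$ for all $j<n$.

Since $1/c(y)=1-yc(y)$, equation \eqref{eq:final} reads $a=ga+1+f_2+f_{\geq4}$, where $g(x)=x+2yc(y)$. The series $g$ has nonnegative coefficients and no constant term, and
\[
g(1/2)=\tfrac32-\sqrt{\sqrt2-1}<0.86.
\]
So $[x^n](ga)<0.86\cdot2^n$. Next, $b_j\leq2b_{j-1}$ for all $j\geq1$, so the proof of Proposition~\ref{prop:12} gives
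\[
[x^n]f_2=b_n-b_{n-1}\leq\frac{b_n}{2}\leq\frac{b_{16}}{2^{17}}\,2^n<0.1\cdot2^n.
\]
Lastly, Theorem~\ref{thm:4} and the bound $c_m\leq4^{m-1}$ for $m\geq1$ give
\[
[x^n]f_{\geq4}\leq4\sum_{1\leq m\leq(n-1)/3}c_m<\tfrac43\,4^{(n-1)/3}<0.03\cdot2^n.
\]
Adding the three estimates yields $a_n<2^n$.
\end{proof}

\end{document}
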